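\documentclass{amsart}

\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A signed count and elementary moves]{A signed count and the number of elementary moves to unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an unknot in the 1-skeleton of a $3$-manifold triangulated with $t$ tetrahedra. Hass and Lagarias proved that exponentially many elementary moves reduce $K$ to a triangle. Using a new normal form, Suh simplified their proof and lowered the bound to $2^{120t+14}$. We give a short proof which needs only ordinary normal triangles and quadrilaterals, and obtain the bound $2^{102t+14}$. The main step is a signed count whose terms cancel in pairs. The manifold need not be irreducible or orientable, and the knot may meet its boundary.
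\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact 3-manifold triangulated with $t$ tetrahedra, and let $K$ be a knot in its 1-skeleton which bounds a disc. One can shrink $K$ to a triangle by \emph{elementary moves}, which push it across flat triangles inside the tetrahedra. J.~Hass and J.~Lagarias showed that $2^{10^7t}$ moves are enough \cite{HL}. S.~Galatolo independently announced a related result for Reidemeister moves \cite{Gal}.

Normal surface theory supplies a disc of exponential size in the exterior of $K$. The trouble is that the boundary of this disc is not $K$, and much of \cite{HL} is spent on moving one curve to the other. C.-H.~Suh avoided this by truncating the tetrahedra along $K$ and restricting the boundary of the disc so that it extends directly to the knot \cite{Suh}. He obtained the bound $2^{120t+14}$, for knots with at most one edge in each face. The price is a new normal form, with up to 148 disc types in a tetrahedron. These must be enumerated, and they need their own normalization and straightening procedures.

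We keep Suh's truncation and dispense with the normal form. We mark one meridian for each edge of $K$, and ask only that the boundary of the disc cross each of these once. However much such a boundary twists between the meridians, it can be joined to $K$ by coning. The condition survives the usual cutting and pasting, so we can triangulate the exterior and work with triangles and quadrilaterals.

It then has to be shown that a least weight disc $D$ of this kind is fundamental. For this we replace the usual argument, which passes to connected summands and separates cases by Euler characteristic, with a count. If $D=A+B$, then the weight of $B$ is a signed sum of the weights of the subdiscs of $D$ cut off by the trace curves. The two terms coming from each curve of $A\cap B$ cancel, so $B$ is empty. The result is the bound $2^{102t+14}$, for every unknot in the 1-skeleton.

The tools we use are old. Normalization goes back to Kneser and Haken \cite{Hak}. Irregular switches and disc swaps are used to compare subdiscs by Jaco and Oertel \cite{JO} and by Jaco and Tollefson \cite{JT}; see also \cite{SuhQ}. The meridians serve as a boundary pattern, as in \cite{Mat}, and coning between meridians already appears in \cite[\S4]{HL}. The size estimate is that of Hass, Lagarias and Pippenger \cite{HLP}. Our contribution is the reduction to ordinary normal discs, together with the signed count, of which we know no earlier use.

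As in \cite{HL,Suh}, a bound on Reidemeister moves follows. We obtain $2^{2\cdot10^4n}$ for a diagram with $n$ crossings, in place of Suh's $2^{10^5n}$. For diagrams, Lackenby has proved the far better bound $(236n)^{11}$ by a longer argument using arc presentations \cite{Lac}.

Section~\ref{sec:admissible} describes the truncation and the discs we work with, and Section~\ref{sec:normal} puts these discs into normal form. Section~\ref{sec:fund} contains the signed count. The bounds on moves are derived in Section~\ref{sec:bound}.

\section{Truncated triangulations and admissible discs}\label{sec:admissible}

\subsection{The knot}
We work in the piecewise-linear category, and triangulations are simplicial (but see Remark~\ref{rmk:pseudo}). An \emph{elementary move} takes place in one tetrahedron. It inserts a vertex in a segment of the knot, or replaces two sides of a triangle that is otherwise disjoint from the knot by the third side, or undoes one of these operations. Pushing the knot across a triangle, in either direction, costs at most two moves.

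If a face of $M$ contains two edges of $K$, then either $K$ is already a triangle or we can shorten $K$ by pushing it across that face. Since $M$ has at most $4t$ vertices, $K$ has at most $4t$ edges. So at a cost of at most $8t$ moves we may assume the following.

\begin{conv}\label{conv}
No face of $M$ contains two edges of $K$.
\end{conv}

Write $\lambda_v$ for the barycentric coordinate of a vertex $v$, extended by zero to all of $M$. The piecewise-linear function
\[
\rho=1-\max\{\lambda_u+\lambda_v : uv \text{ an edge of } K\}
\]
is nonnegative and vanishes exactly on $K$. Fix a disc $\Delta$ bounded by $K$, and use a collar to push its interior off $\partial M$. Triangulate $\Delta$ so that each triangle lies flat in a tetrahedron and $\rho$ is linear on it. In each edge $e$ of $K$ choose an interior point $q_e$ which is not a vertex of $\Delta$.

\subsection{Truncation}
For a small $\varepsilon>0$ put
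\[
N=\{\rho\le\varepsilon\},\qquad X=\{\rho\ge\varepsilon\},\qquad F=\{\rho=\varepsilon\}.
\]
Then $N$ is a regular neighborhood of $K$, the manifold $X$ is its exterior, and $F\subset\partial X$. By Convention~\ref{conv}, $K$ meets a tetrahedron $\sigma$ in disjoint vertices and edges, and $X\cap\sigma$ is the convex polyhedron left when these are sliced off. Slicing off a vertex exposes a triangle. Slicing off an edge $e$ exposes a rectangle, which we divide crosswise into two halves, using the plane through $q_e$ and the edge of $\sigma$ opposite $e$.

The dividing segments around $e$ form the \emph{meridian} $\mu_e$. It is a circle, or an arc if $e\subset\partial M$. For a vertex $v$ of $K$, the \emph{region} $F_v$ is the union of the exposed triangles at $v$ and the half rectangles at the $v$ end of an edge. The meridians are disjoint and divide $F$ into these regions, with $\mu_{uv}$ lying between $F_u$ and $F_v$.

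The piece sliced off at a vertex is a cone on the exposed triangle. The piece sliced off at an edge $e=uv$ is a prism. It consists of the cones from $u$ and $v$ on the two half rectangles and, between them, the tetrahedron spanned by $e$ and the dividing segment. Thus $N$ is decomposed into joins:
\begin{equation}\label{eq:joins}
N=\bigcup_v\,(v*F_v)\ \cup\ \bigcup_e\,(e*\mu_e).
\end{equation}

\begin{lem}\label{lem:triangulate}
$X$ has a triangulation by at most $20t$ linear tetrahedra in which the regions and meridians are subcomplexes, and each tetrahedron has at most one face in $\partial X$.
\end{lem}

\begin{proof}
Count the ends of the dividing segments as vertices of $X\cap\sigma$. A sliced-off vertex of $\sigma$ is replaced by three vertices and a sliced-off edge by six, so $X\cap\sigma$ has at most $12$. Triangulate the faces of all the polyhedra using exactly these vertices, with the dividing segments among the edges. The boundary of each polyhedron becomes a sphere with at most $2\cdot12-4=20$ triangles. Cone it to an interior point.
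\end{proof}

Until Section~\ref{sec:bound}, tetrahedra, faces and edges are those of this triangulation, except when we speak of the edges of $K$. The \emph{weight} $w(S)$ of a surface $S\subset X$ is the number of points in which it meets the edges.

\subsection{Admissible discs}

\begin{defn}
A properly embedded disc $D\subset X$, transverse to the triangulation, is \emph{admissible} if $\partial D$ lies in $F$ and crosses each meridian exactly once.
\end{defn}

\begin{lem}\label{lem:exists}
If $\varepsilon$ is small enough, there is an admissible disc.
\end{lem}

\begin{proof}
For small $\varepsilon$ the set $\Delta\cap N$ is a collar of $\partial\Delta$, so $\Delta\cap X$ is a properly embedded disc with boundary in $F$. The meridian $\mu_e$ lies close to $q_e$, where $\Delta$ is a flat half-plane bounded by $e$. Hence the boundary of $\Delta\cap X$ crosses $\mu_e$ exactly once. Perturb this disc to be transverse to the triangulation.
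\end{proof}

Let $D$ be admissible, and let $p_e$ be the point $\partial D\cap\mu_e$. These points divide $\partial D$ into one arc $l_v\subset F_v$ for each vertex $v$, arranged in the cyclic order of $K$. Fix an edge $e_0$ of $K$ and take $p=p_{e_0}$ as base point. A \emph{cut} is a simple closed curve in the interior of $D$, or a properly embedded arc with ends off the meridians. The \emph{inside} $D_c$ of a cut $c$ is the subdisc it cuts off that does not contain $p$. The cyclic order gives the following.
\begin{itemize}
\item[$(*)$] If $c$ is closed, then $D_c$ meets no meridian. If $c$ has ends in $F_u$ and $F_v$, then $D_c$ meets $\mu_e$ exactly when $e$ lies on the path in $K$ from $u$ to $v$ that avoids $e_0$. This path has no edges if $u=v$.
\end{itemize}

\section{Putting the disc into normal form}\label{sec:normal}

A surface is \emph{normal} if it meets every tetrahedron in \emph{normal discs}, that is, triangles and quadrilaterals whose boundaries cross each edge at most once. A \emph{return} of a surface is an arc of its intersection with a face that has both ends on the same edge. By \emph{least weight} we always mean least among all admissible discs. We check that the usual normalization respects admissibility.

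\begin{lem}\label{lem:normal}
A least weight admissible disc $D$ has no return. Some least weight admissible disc is normal.
\end{lem}

\begin{proof}
In each tetrahedron $\tau$, surger $D$ along discs just inside $\tau$, parallel to discs bounded in $\partial\tau$ by the curves of $D\cap\partial\tau$, innermost first. This turns $D$ into a disc $D'$ with the same boundary, together with some spheres, which we discard. Now $D'$ meets each tetrahedron in discs. It meets no face in a closed curve, since such a curve would lie on one of the spheres. By minimality no point on an edge was discarded, so $D'$ has the same arcs in the faces as $D$. It therefore suffices to show that $D'$ is normal.

Suppose a disc of $D'\cap\tau$ meets an edge $g$ of $\tau$ twice. Among all pairs of points of $g$ lying on a common disc of $D'\cap\tau$, take a closest pair, and let $\beta\subset g$ be the segment between them. Any other disc meets $\beta$ an even number of times, and hence not at all. So $\beta$ and an arc $\alpha\subset D'$ bound a disc $E\subset\tau$ with $E\cap D'=\alpha$.

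If $g\not\subset\partial X$, pushing $D'$ across $E$ lowers its weight. If $g\subset\partial X$, then $g$ contains two points of $\partial D'$, so it lies in one region and is not part of a meridian. By $(*)$ the inside of $\alpha$ meets no meridian. Boundary-compressing along $E$ and keeping the component through $p$ then gives an admissible disc of lower weight. Both cases contradict minimality.
\end{proof}

\section{Least weight discs are fundamental}\label{sec:fund}

The vector of a normal surface lists the number of normal discs of each type. It satisfies the \emph{matching equations}, which say that each type of arc in an interior face is used equally often from the two sides. The surface is \emph{fundamental} if its vector is not the sum of two nonzero, nonnegative integer solutions.

We recall the geometric meaning of such a splitting of the vector of a normal surface $D$ \cite{Hak,JO}. The disc types occurring in $D$ fit together into a branched surface, which has a neighborhood fibered by intervals \cite{FO}. The two summands are the vectors of normal surfaces $A$ and $B$ lying in this neighborhood, transverse to the fibers. In general position $A$ and $B$ meet in \emph{double curves}, which are circles and arcs missing the edges. There are two ways to cut and reglue along a double curve, and each joins the half-sheets of $A$ to those of $B$. The \emph{regular switch} keeps the surface transverse to the fibers, and the other switch is \emph{irregular}. We need two standard facts.
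\begin{itemize}
\item[(H1)] Regular switches along all double curves produce $D$, up to normal isotopy.
\item[(H2)] If instead the switch along one double curve $\delta$ is irregular, and $\delta$ meets a face, then the resulting surface has a return.
\end{itemize}
To see (H2), note that in the face $A$ and $B$ run along a train track. Follow the track from a point of $\delta$ to an edge, and take the last point of $\delta$ passed on the way. The two strands leaving that point toward the edge run side by side until they reach it, and the irregular switch joins them.

\begin{thm}\label{thm:fund}
A normal admissible disc $D$ of least weight is fundamental.
\end{thm}

\begin{proof}
Suppose not, and obtain $D$ from nonempty normal surfaces $A$ and $B$ as in (H1). The seams of the switches are disjoint cuts of $D$, called \emph{trace curves}. Each double curve leaves two trace curves $c$ and $c'$, where $c=c'$ if the double curve is one-sided in $A$ and $B$. Color the parts of $D$ that come from $A$ red and those from $B$ blue, choosing the names so that $p$ is red. The color changes across every trace curve.

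Put $\sgn(c)=+1$ if the color just inside $c$ is blue, and $\sgn(c)=-1$ if it is red. The trace curves whose insides contain a given point are nested, and from the outermost inward their signs are $+1,-1,+1,\dots$. These signs add up to $1$ if the point is blue and to $0$ if it is red. Summing over the points where $D$ meets the edges gives
\begin{equation}\label{eq:count}
w(B)=\sum_c \sgn(c)\,w(D_c).
\end{equation}

We show that each double curve $\delta$ contributes zero to this sum. This is clear if $\delta$ meets no face, since then the insides of its trace curves lie within normal discs and have weight zero. So assume that $\delta$ meets a face. Its trace curves $c$ and $c'$ are both closed or have their ends in the same regions. By $(*)$, \emph{the discs $D_c$ and $D_{c'}$ meet the same meridians}.

\smallskip
\emph{The signs of $c$ and $c'$ are opposite; in particular $c\ne c'$.}
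Suppose the signs are equal, and change the switch along $\delta$ to the irregular one. This still joins red to blue, so it glues the outside of $c$ to the inside of $c'$, and the outside of $c'$ to the inside of $c$. Let $D^*$ be the component through $p$ of the new surface. If $D_c$ and $D_{c'}$ are equal or disjoint, then $D^*$ is the whole surface and is a disc. If they are nested, say $D_{c'}\subset D_c$, then $D^*$ is the disc $(D-D_c)\cup D_{c'}$. In every case $D^*$ is admissible.

Since $D$ has least weight, $D^*$ must contain all $w(D)$ points in which the new surface meets the edges. So $D^*$ has least weight, and it contains the return given by (H2). This contradicts Lemma~\ref{lem:normal}.

\smallskip
\emph{The weights of $D_c$ and $D_{c'}$ are equal.}
Suppose that $w(D_{c'})<w(D_c)$. Then $D_{c'}$ is either contained in $D_c$ or disjoint from it. The short fibers between $c$ and $c'$ form an annulus or rectangle $V$, which misses the edges and meets $D$ only in $c\cup c'$. Remove $D_c$ from $D$. In its place attach $V$, capped off by a copy of $D_{c'}$ pushed slightly to the side of $D$ on which $V$ arrives. The result is an embedded disc, and it is admissible because $D_c$ and $D_{c'}$ meet the same meridians. Its weight is $w(D)-w(D_c)+w(D_{c'})<w(D)$, a contradiction.

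\smallskip
Thus the terms of \eqref{eq:count} cancel in pairs, and $w(B)=0$. But a nonempty normal surface has positive weight.
\end{proof}

\section{Counting the elementary moves}\label{sec:bound}

Two standard lemmas convert Theorem~\ref{thm:fund} into a bound. The first is the estimate of \cite{HLP} (see also \cite[Lemma~3.2]{HL}), applied only to the disc types that occur.

\begin{lem}\label{lem:size}
A fundamental surface that uses $m$ disc types has at most $m^22^{m-1}$ normal discs.
\end{lem}

\begin{proof}
Let $x\in\mathbb Z^m$ be its vector and $L$ the matrix of the matching equations in these $m$ variables. A normal disc has at most four sides, so each column of $L$ has at most four nonzero entries, all $\pm1$, and has length at most $2$. By Cramer's rule, each extreme ray of the cone $\{y\ge0: Ly=0\}$ is spanned by an integer vector whose nonzero entries are, up to sign, minors of $L$ of order less than $m$. By Hadamard's inequality these entries are at most $2^{m-1}$. By Carath\'eodory's theorem, $x=\sum a_ir_i$ for at most $m$ such vectors $r_i$, with $a_i\ge0$. If some $a_i>1$, then $x=r_i+(x-r_i)$ is not fundamental. So every entry of $x$ is at most $m2^{m-1}$.
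\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~3.3]{HL}}]\label{lem:shell}
Suppose an embedded disc in $M$ is triangulated by $k$ flat triangles, each lying in a tetrahedron. Then at most $2k$ elementary moves take its boundary to a triangle.
\end{lem}

\begin{proof}
A triangulated disc is shellable: its triangles can be removed one at a time, each meeting the current boundary in exactly one side or exactly two sides, until one triangle is left. Each removal pushes the boundary across a triangle.
\end{proof}

\begin{thm}[Elementary moves]\label{thm:main}
Let $M$ be a compact $3$-manifold triangulated with $t$ tetrahedra, and let $K$ be a knot in the 1-skeleton which bounds a disc in $M$. Then at most $2^{102t+14}$ elementary moves take $K$ to a triangle contained in one tetrahedron.
\end{thm}

\begin{proof}
Arrange Convention~\ref{conv} by at most $8t$ moves. By Lemmas~\ref{lem:exists} and~\ref{lem:normal} there is a normal admissible disc $D$ of least weight, and it is fundamental by Theorem~\ref{thm:fund}. In each of the at most $20t$ tetrahedra of $X$, it uses at most four triangle types and one quadrilateral type. So by Lemma~\ref{lem:size} the number $k$ of its normal discs satisfies
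\[
k\le(100t)^2\,2^{100t-1}.
\]

Straighten $D$ in the usual way, making each normal triangle flat and each quadrilateral a pair of flat triangles, with corresponding diagonals in parallel quadrilaterals. This uses at most $2k$ triangles. By Lemma~\ref{lem:triangulate} a normal disc has at most one side in $\partial X$, so the polygon $\partial D$ has at most $k$ sides and at most $k$ vertices.

Now attach to $D$ the cone $v*l_v$ for each vertex $v$ of $K$, and the triangle $e*p_e$ for each edge $e$ of $K$. By \eqref{eq:joins} these form an embedded annulus in $N$ from $\partial D$ to $K$, which meets $X$ only in $\partial D$. The annulus has one triangle for each side of $\partial D$ and one for each vertex $p_e$, so at most $2k$ in all.

Hence $K$ bounds a disc made of at most $4k$ flat triangles, each lying in a tetrahedron of $M$. By Lemma~\ref{lem:shell} and the inequality $2t\le2^t$, the total number of moves is at most
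\[
8k+8t\le10^4(2t)^2\,2^{100t}+8t\le10^4\cdot2^{102t}+8t<2^{102t+14}.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:pseudo}
One may also allow a non-simplicial triangulation, given by face pairings, if Convention~\ref{conv} is assumed to hold in each tetrahedron before gluing. The truncation is then defined one tetrahedron at a time, and the argument is the same. The final disc should be barycentrically subdivided twice to make it simplicial. This multiplies the number of triangles by $36$, and the number of moves stays below $2^{120t+14}$.
\end{rmk}

\subsection{Reidemeister moves}

To pass to diagrams we quote the projection estimate of Hass and Lagarias.

\begin{lem}[{\cite[\S7]{HL}}]\label{lem:project}
Let $L$ and $L'$ be polygonal links in $\mathbb R^3$, each with at most $m$ edges and with regular projection to a given plane. If $k$ elementary moves take $L$ to $L'$, then their diagrams differ by at most $2k(m+\frac12k+1)^2$ Reidemeister moves.
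\end{lem}

\begin{thm}
A diagram of the unknot with $n\ge1$ crossings can be made trivial by at most $2^{2\cdot10^4n}$ Reidemeister moves.
\end{thm}

\begin{proof}
Add two vertices to each edge of the diagram to get a simple plane graph with $5n$ vertices. By F\'ary's theorem \cite{Far} we may draw it with straight edges. Place it inside a large triangle $T$, and extend it to a triangulation of $T$ with no further vertices. This has $10n+1$ triangles. Order the vertices with the crossings last, and give $T\times[0,1]$ the usual product triangulation. It has three tetrahedra over each triangle, and an edge from $(a,0)$ to $(b,1)$ whenever $a<b$ are adjacent. Coning off the top and bottom gives a convex polyhedron with $t=50n+5$ tetrahedra.

Lift the diagram to the knot $K$ whose vertices are at height $0$, except that each overstrand rises to height $1$ at its crossing. Then $K$ lies in the 1-skeleton and in the interior of the polyhedron, so it bounds a disc there and Theorem~\ref{thm:main} applies.

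The projection of $K$ has its crossings at vertices. At each crossing, cut the corners of both strands along chords of a small circle. This takes at most $8n$ elementary moves in all. It gives a knot with at most $8n$ edges, whose projection is regular and is the given diagram. This knot can be taken to a triangle by at most
\[
2^{102t+14}+8n\le k:=2^{5100n+525}
\]
elementary moves. Tilt the projection slightly, if necessary, so that it is also regular for the final triangle. By Lemma~\ref{lem:project}, the number of Reidemeister moves needed is at most $2k^3=2^{15300n+1576}\le2^{2\cdot10^4n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Far}
I.~F\'ary, \emph{On straight line representation of planar graphs}, Acta Sci. Math. (Szeged) \textbf{11} (1948), 229--233.

\bibitem{FO}
W.~Floyd and U.~Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology \textbf{23} (1984), 117--125.

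\bibitem{Gal}
S.~Galatolo, \emph{On a problem in effective knot theory}, Rend. Lincei Mat. Appl. \textbf{9} (1998), 299--306.

\bibitem{Hak}
W.~Haken, \emph{Theorie der Normalfl\"achen}, Acta Math. \textbf{105} (1961), 245--375.

\bibitem{HL}
J.~Hass and J.~C. Lagarias, \emph{The number of Reidemeister moves needed for unknotting}, J. Amer. Math. Soc. \textbf{14} (2001), 399--428. Numbering as in arXiv:math/9807012.

\bibitem{HLP}
J.~Hass, J.~C. Lagarias and N.~Pippenger, \emph{The computational complexity of knot and link problems}, J. ACM \textbf{46} (1999), 185--211.

\bibitem{JO}
W.~Jaco and U.~Oertel, \emph{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology \textbf{23} (1984), 195--209.

\bibitem{JT}
W.~Jaco and J.~L. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. \textbf{39} (1995), 358--406.

\bibitem{Lac}
M.~Lackenby, \emph{A polynomial upper bound on Reidemeister moves}, Ann. of Math. (2) \textbf{182} (2015), 491--564.

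\bibitem{Mat}
S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.

\bibitem{Suh}
C.-H. Suh, \emph{Boundary-twisted normal form and the number of elementary moves to unknot}, arXiv:1010.4101 (2010).

\bibitem{SuhQ}
C.-H. Suh, \emph{The unknotting problem and normal surface Q-theory}, arXiv:1009.1500 (2010).

\end{thebibliography}

\end{document}
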